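# A short proof that bounded radial solutions of the 3D nonlinear wave equation scatter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen proved that a radial solution of $u_{tt}-\Delta u=\pm|u|^{p-1}u$ in $\mathbb R^3$, with $3<p<5$, is global and scatters if its critical Sobolev norm stays bounded. We give a short proof. Beyond the standard local theory, it uses d'Alembert's formula, one rescaling limit and Gronwall's inequality. The same proof covers $p>5$.

## 1. Introduction

We consider real radial solutions of
$$\partial_t^2u-\Delta u=F(u),\qquad F(u)=\iota|u|^{p-1}u,\qquad \iota\in\{1,-1\},\quad x\in\mathbb R^3,$$
where $p>3$. Put
$$\theta=\frac2{p-1}\in(0,1),\qquad s=\frac32-\theta,\qquad k=2(p-1),$$
so that $p\theta=2+\theta$ and $k\theta=4$. Let $\mathcal H$ be the space of radial pairs in $\dot H^s\times\dot H^{s-1}(\mathbb R^3)$. Write $\vec u=(u,\partial_tu)$ and $S(J)=L^k(J\times\mathbb R^3)$. Call $(q,\ell)\in(2,\infty)^2$ *admissible* if
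$$\frac1q+\frac1\ell\le\frac12,\qquad \frac1q+\frac3\ell=\theta .$$

As in [17], a *solution* on an interval $I$ satisfies Duhamel's formula, has $\vec u\in C(I;\mathcal H)$, and has $u\in S(J)$ and $|\nabla|^{s-1/2}u\in L^4(J\times\mathbb R^3)$ for compact $J\subset I$. A *free wave* is a solution $v$ of the linear wave equation with data in $\mathcal H$. Its norm $\|v\|_{\mathcal H}:=\|\vec v(t)\|_{\mathcal H}$ does not depend on $t$.

**Theorem.** *Let $p>3$, $p\ne5$, and $\iota=\pm1$. Let $u$ be a radial solution with maximal forward lifespan $[0,T)$, and suppose that*
$$A:=\sup_{0\le t<T}\|\vec u(t)\|_{\mathcal H}<\infty .$$
*Then $T=\infty$, and $u\in L^q([0,\infty);L^\ell(\mathbb R^3))$ for every admissible pair. Moreover, there is a free wave $v$ with $\|\vec u(t)-\vec v(t)\|_{\mathcal H}\to0$ as $t\to\infty$.*

Applied to $u(t)$ and $u(-t)$ with $3<p<5$, this gives every conclusion of Shen's main theorem [17, Theorem 1.1]. His norms $S$ and $Y_{s_p}$ correspond to the admissible pairs $(k,k)$ and $\big(\frac{2p}{1+s},\frac{2p}{2-s}\big)$.

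### Previous work

Shen's 59-page paper uses a profile decomposition to obtain a minimal counterexample, and reduces it to three scenarios. It then raises the regularity to $\dot H^1\times L^2$ by an iteration in frequency. The scenarios are excluded by energy conservation, a blow-up theorem for nonpositive energy, a Morawetz estimate, and a channel-of-energy comparison with a singular stationary solution. The one-sided statement is noted in [18].

The case $p>5$ is due to Kenig and Merle [15] (defocusing) and to Duyckaerts, Kenig and Merle [8] (focusing). Dodson and Lawrie [5] treated $p=3$, which we do not cover.

Several later results go further in other directions.

- For $p>5$, Duyckaerts and Roy [9] need the bound only along a sequence of times.
- Duyckaerts and Yang [10] prove the analogue of [9] for all $p>3$, $p\neq5$, in a weighted space that is smaller than $\mathcal H$ when $p<5$. Both papers use profile decompositions and channels of energy.
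- In the defocusing case with $3<p<5$, Dodson [4] removed the boundedness assumption, and Dodson, Lawrie, Mendelson and Murphy [6] removed the radial assumption.

For $3<p<5$ and both signs, I know of no earlier proof essentially different from Shen's.

### What is new

The statement is known, and the contribution is the proof. It uses none of the ingredients of Shen's proof listed above. It treats both signs, both ranges of $p$, and finite and infinite $T$ together. There are three steps.

1. **A Liouville theorem (§3).** Suppose $|U|\lesssim r^{-\theta}$, $U$ has data in $\mathcal H$, and $U$ equals both its retarded and its advanced Duhamel integral. Then $\partial_t(rU)$ solves a linear Volterra equation in $r$. By Gronwall's inequality $U$ is stationary for $|t|\le r$, and hence zero there.
2. **No concentration (§4).** If $r^\theta|u|$ did not vanish at infinity in the half-plane $r>0$, a pointwise limit of rescalings of $u$ would contradict the Liouville theorem.
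3. **Scattering (§5).** This smallness and Hölder's inequality close the Strichartz estimates.

Several ideas are borrowed. The principle that non-radiative radial solutions are stationary is due to Duyckaerts, Kenig and Merle [7]. Shen [19] proved a version for $3<p<5$ and data in $\mathcal H\cap(\dot H^1\times L^2)$. Integration of $ru$ along characteristics is used in [15, 17, 19]. Weighted sup-norm estimates go back to John [14] and Asakura [1]. The scheme of rescaling and applying a Liouville theorem is classical [11, 12]. The ODE identity at the end of §3 is the Emden–Fowler identity, also used in [17].

### What is assumed

We use the Strichartz estimates [13] and the fractional chain rule [3]. For a solution on a compact interval $J\ni a$ and an admissible pair, they give, with norms over $J\times\mathbb R^3$,
$$\|u\|_{L^qL^\ell}+\||\nabla|^{s-\frac12}u\|_{L^4}\lesssim\|\vec u(a)\|_{\mathcal H}+\||\nabla|^{s-\frac12}F(u)\|_{L^{4/3}}\lesssim\|\vec u(a)\|_{\mathcal H}+\|u\|_{S(J)}^{p-1}\||\nabla|^{s-\frac12}u\|_{L^4}.$$
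We need only two standard consequences; see [16], [15, §2] and [6, §2].

- **(L1)** Data in $\mathcal H$ generate a unique maximal solution. If $\|u\|_{S([0,T))}<\infty$, then $T=\infty$ and $u$ scatters in $\mathcal H$ to a free wave.
- **(L2)** For each admissible pair there are $\delta,C>0$ such that $\|u\|_{S(J)}\le\delta$ implies $\|u\|_{L^q(J;L^\ell)}\le C\|\vec u(a)\|_{\mathcal H}$ for $a\in J$.

Fact (L2) follows by absorbing the last term of the display.

## 2. The radial linear equation

We regard radial functions as functions of $(t,r)\in\Pi:=\mathbb R\times(0,\infty)$. As usual, $C_0(\Pi)$ consists of the continuous functions $g$ such that $\{|g|\ge\varepsilon\}$ is a compact subset of $\Pi$ for every $\varepsilon>0$.

For radial $g\in C_c^\infty(\mathbb R^3)$, Fourier inversion reads $rg(r)=c\int_0^\infty\sin(r\xi)\,\hat g(\xi)\,\xi\,d\xi$. Since $1<2s<3$, we have $\int_0^\infty\sin^2(r\xi)\,\xi^{-2s}d\xi=Cr^{2-2\theta}$. Cauchy–Schwarz gives the radial Sobolev inequality
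$$r^\theta|g(r)|\le C\|g\|_{\dot H^s}.\tag{1}$$
Smooth compactly supported pairs are dense in $\mathcal H$ (see [2, Chapter 1] for these spaces). So every radial $g\in\dot H^s$ is continuous for $r>0$ and satisfies (1).

**Lemma 1.** *If $v$ is a free wave, then $r^\theta v\in C_0(\Pi)$. Every bounded sequence of free waves has a subsequence that converges pointwise on $\Pi$ to a free wave.*

*Proof.* If the data are smooth and compactly supported, d'Alembert's formula gives $rv=\phi(t+r)-\phi(t-r)$ with $\phi\in C_c^\infty(\mathbb R)$. Then $r^\theta|v|\le C\min(r^\theta,r^{\theta-1})$, and $v=0$ for $|t|>r+C$. Hence $r^\theta v\in C_0(\Pi)$. The general case follows by density, since (1) gives $\sup_\Pi r^\theta|v|\le C\|v\|_{\mathcal H}$.

The same bound shows that evaluation at a point of $\Pi$ is a bounded linear functional of the data. So weak convergence in $\mathcal H$ implies pointwise convergence, which proves the second claim. ∎

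Let $\mathcal B$ be the space of measurable $f$ on $\Pi$ with $\|f\|_{\mathcal B}:=\|r^{2+\theta}f\|_{L^\infty}<\infty$. For $f\in\mathcal B$ and $a\in[-\infty,\infty]$, define
$$D_af(t,r)=\frac1{2r}\iint_{\Gamma_a(t,r)}\rho f(\tau,\rho)\,d\tau\,d\rho,$$
where
$$\Gamma_a(t,r)=\big\{(\tau,\rho)\in\Pi:\ \tau\text{ lies between }a\text{ and }t,\quad |r-\rho|<|t-\tau|<r+\rho\big\}.$$
For radial $g$ and $\sigma>0$, Kirchhoff's formula reads $\frac{\sin(\sigma|\nabla|)}{|\nabla|}g(r)=\frac1{2r}\int_{|r-\sigma|}^{r+\sigma}\rho g(\rho)\,d\rho$. Thus, for finite $a$, $D_af$ is the Duhamel integral
$$D_af(t)=\int_a^t\frac{\sin((t-\tau)|\nabla|)}{|\nabla|}f(\tau)\,d\tau .$$

**Lemma 2.** *Let $f\in\mathcal B$ and $c_0=\frac1{\theta(1-\theta)}$.*

*(i) $r^\theta|D_af(t,r)|\le c_0\|f\|_{\mathcal B}$.*

*(ii) $D_af(t,r)$ is continuous in $(a,t,r)\in[-\infty,\infty]\times\Pi$.*

*(iii) If $r^{2+\theta}f_n\to r^{2+\theta}f$ weak-star in $L^\infty(\Pi)$, then $D_af_n\to D_af$ pointwise.*

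*Proof.* For fixed $\rho$, the slice of $\Gamma_a(t,r)$ is an interval of length at most $2\min(r,\rho)$. Hence
$$\frac1{2r}\iint_{\Gamma_a(t,r)}\rho^{-1-\theta}\,d\tau\,d\rho\le\frac1r\int_0^\infty\min(r,\rho)\,\rho^{-1-\theta}\,d\rho=c_0r^{-\theta}.$$
This proves (i) and (iii). For almost every $\rho$, the integral of $\rho f$ over the slice is continuous in $(a,t,r)$ and bounded by $2\min(r,\rho)\rho^{-1-\theta}\|f\|_{\mathcal B}$. Dominated convergence gives (ii). ∎

## 3. A Liouville theorem

**Proposition 3.** *Let $p>3$, $p\neq5$. Let $U$ be continuous on $\Pi$, with $r^\theta U$ bounded. Suppose that, for some free wave $V$,*
$$U=D_{-\infty}F(U)=D_{+\infty}F(U)=V+D_0F(U).\tag{2}$$
*Then $U(0,r)=0$ for all $r>0$.*

*Proof.* Constants may depend on $U$. Note that $F(U)\in\mathcal B$, because $p\theta=2+\theta$, and that $U(0,\cdot)=V(0,\cdot)$.

**Step 1: the potential is small at infinity.** We claim that
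$$b(\rho):=\frac p2\int_{-\rho}^{\rho}|U(\tau,\rho)|^{p-1}\,d\tau\le\frac{\theta}{2\rho}+\frac C{\rho^2}.\tag{3}$$

Fix $\varepsilon>0$ with $c_0(2\varepsilon)^p<\varepsilon$ and $p(2\varepsilon)^{p-1}\le\theta/2$. By Lemma 1 there is $R>0$ such that $r^\theta|V(t,r)|\le\varepsilon$ whenever $r\ge R$. For $L\ge R$, let $\mu(L)$ be the maximum of $r^\theta|U|$ on the diamond
$$\Delta_L=\{R+|t|\le r\le L-|t|\}.$$
The function $\mu$ is continuous, and $\mu(R)=R^\theta|V(0,R)|\le\varepsilon$.

On $\Gamma_0(t,r)$ we have $|r-\rho|<|t|-|\tau|$. So $(t,r)\in\Delta_L$ implies $\Gamma_0(t,r)\subset\Delta_L$. The last formula in (2) and Lemma 2(i) therefore give
$$\mu(L)\le\varepsilon+c_0\mu(L)^p.$$
Hence $\mu$ never takes the value $2\varepsilon$, and $r^\theta|U|\le2\varepsilon$ for all $r\ge R+|t|$.

The integrand in (3) is thus at most $(2\varepsilon)^{p-1}\rho^{-2}$ when $|\tau|\le\rho-R$. The remaining $\tau$ form a set of measure at most $2R$, on which the integrand is at most $C\rho^{-2}$. This proves (3).

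**Step 2: an equation for the time derivative.** Put $W=rU$, $h=rF(U)$ and
$$H_\pm(t,r)=\int_r^\infty h\big(t\pm(\rho-r),\rho\big)\,d\rho .$$
Since $h$ is continuous and $|h|\le Cr^{-1-\theta}$, the functions $H_\pm$ are continuous and $|H_\pm|\le Cr^{-\theta}$.

In the formula $U=D_{\pm\infty}F(U)$, substitute $\tau=t\pm(r+\rho-2\eta)$, where $0<\eta<\min(r,\rho)$. This gives
$$W(t,r)=\int_0^rH_\pm\big(t\pm(r-\eta),\eta\big)\,d\eta .$$
Along a line $t\pm r=\text{const}$, only the upper limit of this integral varies. Hence
$$(\partial_r-\partial_t)W=H_+,\qquad(\partial_r+\partial_t)W=H_-.\tag{4}$$
Both directional derivatives are continuous. So $W\in C^1(\Pi)$, and $W_t=\frac12(H_--H_+)$ satisfies $|W_t|\le Cr^{-\theta}$. Since $\partial_th=F'(U)W_t$, the fundamental theorem of calculus gives
$$W_t(t,r)=-\frac12\int_r^\infty\int_{t-(\rho-r)}^{t+(\rho-r)}\big(F'(U)W_t\big)(\tau,\rho)\,d\tau\,d\rho.\tag{5}$$

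**Step 3: Gronwall's inequality.** Let $m(r)=\max_{|t|\le r}|W_t(t,r)|$. This function is continuous, and $m(r)\le Cr^{-\theta}$. If $|t|\le r$, then $|\tau|\le\rho$ throughout the integral in (5). Therefore
$$m(r)\le G(r):=\int_r^\infty b(\rho)m(\rho)\,d\rho .$$
By (3), $G(L)=O(L^{-\theta})$ as $L\to\infty$. Also $G'=-bm\ge-bG$. Using (3) again, we get for each fixed $r>0$
$$G(r)\le G(L)\exp\int_r^Lb(\rho)\,d\rho=O\big(L^{-\theta}L^{\theta/2}\big)\longrightarrow0\qquad(L\to\infty).$$
So $m\equiv0$. That is, $U(t,r)=Q(r):=U(0,r)$ whenever $|t|\le r$.

**Step 4: the stationary solution vanishes.** At $t=0$, (4) now gives $(rQ)'=\int_r^\infty\rho F(Q(\rho))\,d\rho$. Hence $Q\in C^2(0,\infty)$ and $(rQ)''=-rF(Q)$. The function $y(z)=e^{\theta z}Q(e^z)$, $z\in\mathbb R$, therefore solves
$$y''+(1-2\theta)y'-\theta(1-\theta)y+F(y)=0 .$$
Consequently
$$E:=\frac{(y')^2}2-\frac{\theta(1-\theta)}2y^2+\frac{\iota|y|^{p+1}}{p+1}\qquad\text{satisfies}\qquad E'=(2\theta-1)(y')^2 .$$

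Since $Q=V(0,\cdot)$, Lemma 1 shows that $y(z)\to0$ as $z\to\pm\infty$. By the mean value theorem, $y'$ tends to $0$ along a sequence going to $+\infty$ and along one going to $-\infty$. So does $E$. As $E$ is monotone, $E\equiv0$. Finally, $2\theta\ne1$ because $p\ne5$. Hence $y'\equiv0$, and so $y\equiv0$. ∎

## 4. No concentration

From now on $u$ is as in the Theorem, with $T\le\infty$.

**Proposition 4.** *For every $\varepsilon>0$, the set*
$$\Omega_\varepsilon=\{(t,r)\in\Pi:\ 0\le t<T,\ \ r^\theta|u(t,r)|\ge\varepsilon\}$$
*is contained in a compact subset of $\Pi$.*

*Proof.* **Step 1: Duhamel's formula from every time.** Let $f=F(u)$ for $0\le t<T$, and $f=0$ at all other times. By (1), $f\in\mathcal B$. For $0\le a<T$, let $v_a$ be the free wave with $\vec v_a(a)=\vec u(a)$. Then $\|v_a\|_{\mathcal H}\le A$, and Duhamel's formula gives, for all $t\in\mathbb R$,
$$v_a(t)-v_0(t)=\int_0^a\frac{\sin((t-\tau)|\nabla|)}{|\nabla|}f(\tau)\,d\tau=D_0f(t)-D_af(t).$$
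Thus the function $\tilde u:=v_0+D_0f$, which equals $u$ for $0\le t<T$, satisfies
$$\tilde u=v_a+D_af\quad\text{on }\Pi.\tag{6}$$
This holds at every point, since both sides are continuous.

Let $a\to T$ along a sequence. By Lemma 1, a subsequence of the $v_a$ converges pointwise to a free wave $v_T$. By Lemma 2(ii), (6) then holds for $a=T$ as well.

Since $f$ vanishes at times outside $[0,T)$, we have $D_0f=D_{-\infty}f$ and $D_Tf=D_{+\infty}f$. For the same reason, $\tilde u=v_0$ for $t<0$, and $\tilde u=v_T$ for $t\ge T$ if $T$ is finite. In particular,
$$|F(\tilde u)-f|\le|v_0|^p+|v_T|^p\quad\text{on }\Pi.\tag{7}$$

**Step 2: rescaling.** Suppose the proposition fails. Then some sequence $(t_n,r_n)\in\Omega_\varepsilon$ eventually leaves every compact subset of $\Pi$. For a function $w$ on $\Pi$, and for the source $f$, put
$$w^{(n)}(t,r)=r_n^\theta\,w(t_n+r_nt,\,r_nr),\qquad f_n(t,r)=r_n^{2+\theta}f(t_n+r_nt,\,r_nr).$$
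The first rescaling preserves the norm of free waves, and $\|f_n\|_{\mathcal B}=\|f\|_{\mathcal B}$. Rescaling (6) with $a=0$, $a=T$ and $a=t_n$ gives
$$\tilde u^{(n)}=v_0^{(n)}+D_{-\infty}f_n=v_T^{(n)}+D_{+\infty}f_n=v_{t_n}^{(n)}+D_0f_n.\tag{8}$$

For each fixed $(t,r)\in\Pi$, the points $(t_n+r_nt,r_nr)$ also leave every compact subset of $\Pi$. So $v_0^{(n)}\to0$ and $v_T^{(n)}\to0$ pointwise, by Lemma 1.

By Lemma 1 and the Banach–Alaoglu theorem, we may pass to a subsequence along which $v_{t_n}^{(n)}$ converges pointwise to a free wave $V$, and $r^{2+\theta}f_n\to r^{2+\theta}g$ weak-star for some $g\in\mathcal B$. By (8) and Lemma 2(iii), $\tilde u^{(n)}$ converges at every point of $\Pi$ to
$$U:=D_{-\infty}g=D_{+\infty}g=V+D_0g .$$
By Lemma 2, $U$ is continuous and $r^\theta U$ is bounded.

The rescaled form of (7) shows that $f_n\to F(U)$ pointwise. By dominated convergence, $g=F(U)$ almost everywhere. So $U$ satisfies (2), and Proposition 3 gives $U(0,1)=0$. But
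$$|U(0,1)|=\lim_{n\to\infty}r_n^\theta|u(t_n,r_n)|\ge\varepsilon,$$
a contradiction. ∎

## 5. Proof of the Theorem

The pair $(k,k)$ is admissible, and $2/k<1/2$. So we can fix a nearby admissible pair with $q<k<\ell$. Let $\delta$ be the corresponding constant in (L2).

Suppose that $0\ne g\in L^\ell(\mathbb R^3)$ and $|g(x)|\le\varepsilon|x|^{-\theta}$. Use the pointwise bound on $|x|>R$ and Hölder's inequality on $|x|\le R$. Since $k\theta=4$ and $3-3k/\ell=k/q-1$, this gives
$$\|g\|_{L^k}^k\le CR^{-1}\big(\varepsilon^k+R^{k/q}\|g\|_{L^\ell}^k\big).$$
Choosing $R=(\varepsilon/\|g\|_{L^\ell})^q$, we obtain
$$\|g\|_{L^k}^k\le C\varepsilon^{k-q}\|g\|_{L^\ell}^q.\tag{9}$$

Let $J=[a,t]\subset[0,T)$ be an interval with $\|u\|_{S(J)}\le\delta$. Apply (9) at each time to the part of $u$ outside $\Omega_\varepsilon$, integrate over $J$, and use (L2). The result is
$$\|u\|_{S(J)}^k\le\|\mathbf 1_{\Omega_\varepsilon}u\|_{S([a,T))}^k+C\varepsilon^{k-q}A^q,\tag{10}$$
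where $C$ does not depend on $\varepsilon$ or $J$.

Fix $\varepsilon$ so that the last term is less than $\delta^k/2$. By Proposition 4 and (1), the function $\mathbf 1_{\Omega_\varepsilon}u$ is bounded and has bounded support in $\mathbb R\times\mathbb R^3$. It therefore lies in $S([0,T))$, and we can fix $a<T$ so that the first term on the right of (10) is also less than $\delta^k/2$.

The continuous function $t\mapsto\|u\|_{S([a,t])}$ vanishes at $t=a$, and by (10) it never equals $\delta$. Hence $\|u\|_{S([a,T))}\le\delta$, and so $\|u\|_{S([0,T))}<\infty$. By (L1), $T=\infty$ and $u$ scatters.

Finally, given any admissible pair, split $[0,\infty)$ into finitely many intervals on which the $S$ norm is small enough for (L2). This gives $u\in L^q([0,\infty);L^\ell)$. ∎
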